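\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\Umax}{U_{\mathrm{max}}}
\newcommand{\pairing}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Radiant toric varieties and triangular substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

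\begin{abstract}
Arzhantsev, Perepechko and Shakhmatov decomposed a maximal unipotent group of automorphisms of a radiant toric variety into a semidirect product of explicit matrix groups. We give a short proof of their theorem. The group is written down as a group of triangular substitutions on an affine chart, and its maximality follows from the existence of invariant linear forms. The proof needs no Cox ring, no Levi decomposition of the automorphism group and no commutation relations.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $\KK$ of characteristic zero and a complete toric variety $X$ of dimension $n$ over $\KK$, with torus $T$ and fan $\Sigma$. The group $\Aut(X)$ is linear algebraic; see \cite{Dem}, \cite[Theorem~4.2]{Cox} and \cite[Theorem~4.2.4.1]{ADHL}. Following \cite{APS}, we call $X$ \emph{radiant} when the maximal unipotent subgroups of $\Aut(X)$ have open orbits in $X$. Closed subgroups of $\Aut(X)$ normalized by $T$ are called \emph{regular}.

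An \emph{additive action} on $X$ is a faithful action of $\GG_a^n$ having an open orbit. It is \emph{normalized} when its image in $\Aut(X)$ is regular. The fan $\Sigma$ is \emph{bilateral} when some $n$ of its primitive ray generators form a lattice basis in which all other ray generators have non-positive coordinates. Arzhantsev and Romaskevich \cite{AR} related these notions as follows.

\begin{TheoremA}
For a complete toric variety $X$, each of the following properties implies the others:
\begin{enumerate}
\item[(i)] $X$ is radiant;
\item[(ii)] $X$ carries an additive action;
\item[(iii)] $X$ carries a normalized additive action;
\item[(iv)] $\Sigma$ is bilateral.
\end{enumerate}
\end{TheoremA}

Our subject is the main theorem of Arzhantsev, Perepechko and Shakhmatov \cite[Theorem~3.8]{APS}. For radiant $X$, it presents a maximal unipotent subgroup $\Umax$ of $\Aut(X)$ as an iterated semidirect product of groups $U_{k,l}$, with parameters read off from the fan. Here $U_{k,l}$, for $k>l\ge1$, is the group of upper unitriangular matrices of size $k$ whose last $k-l$ rows are those of the identity matrix.

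The proof in \cite{APS}, which is the only one known to us, starts from Demazure's description of the unipotent radical and a Levi subgroup of $\Aut^0(X)$. This supplies generators of $\Umax$. The authors then sort the Demazure roots into four types, compute commutation relations between the generators in the Cox ring, and match them with relations between elementary matrices.

We proceed in the opposite order. We write down all elements of a group $H$ as substitutions
\[
t_i\longmapsto t_i+f_i(t_{i+1},\dots,t_n),\qquad 1\le i\le n,
\]
on a chart $\A^n\subseteq X$, where $f_i$ has no worse poles along the boundary than $t_i$. The entries of the required matrices are simply the coefficients of the $f_i$, so there are no relations to check. Then we prove directly that $H$ is maximal. This short argument, Proposition~\ref{pr:max}, takes the place of the structure theory of $\Aut(X)$.

Several ingredients come from earlier work. Representing automorphisms by block triangular matrices on spaces of sections is an idea of Cox \cite[Proposition~4.3]{Cox}; our spaces $L_i$ are isomorphic to homogeneous components of the Cox ring. Sancho, Moreno and Sancho \cite{SMS} relate such spaces to roots, and decompose the unipotent radical along an ordering of divisor classes. Both works reach $\Aut^0(X)$ by identifying it with a quotient of the graded automorphism group of the Cox ring, a theorem we do not need. The chart $\A^n$ and the monomial vector fields on it appear in \cite{AR}. The ray matrix and the ordering of its columns are taken from \cite{APS}, which builds on \cite{Dz}.

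Section~\ref{sec1} collects the standard facts we use. Section~\ref{sec2} introduces the spaces of polynomials $f_i$, and Section~\ref{sec3} proves the structure theorem. Section~\ref{sec4} is a supplement. There the same coordinates give short proofs of Theorem~A and of the criterion \cite[Theorem~4.4]{APS} for a regular subgroup of $\Umax$ to have an open orbit.

\section{Preliminaries}\label{sec1}

\subsection{Unipotent groups}
Unipotent subgroups are understood to be closed. In characteristic zero a unipotent group is connected, and a bijective homomorphism of algebraic groups is an isomorphism. A unipotent group is nilpotent and fixes a nonzero vector in every nonzero rational module. The maximal unipotent subgroups of a linear algebraic group are the unipotent radicals of its Borel subgroups, so they are all conjugate. We refer to \cite{Bo} for this material. We also note that a connected group preserving an open subset of $X$ preserves each irreducible component of its complement.

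\subsection{Toric varieties}
Let $M$ be the character lattice of $T$ and $N$ the dual lattice. We write $p_1,\dots,p_m\in N$ for the primitive ray generators of $\Sigma$, $D_1,\dots,D_m$ for the corresponding prime divisors, and $X(\sigma)$ for the affine chart of a cone $\sigma\in\Sigma$. The character $\chi^u$ has order $\pairing{u}{p_j}$ along $D_j$. The space $H^0(X,\sum d_jD_j)\subseteq\KK(X)$ is finite-dimensional, with a basis formed by the $\chi^u$ such that $\pairing{u}{p_j}\ge-d_j$ for all $j$; see \cite[Section~4.3]{CLS}.

\subsection{Root subgroups}
The \emph{Demazure roots} are the elements of the sets
\[
\R_i=\{e\in M\mid \pairing{e}{p_i}=-1,\ \pairing{e}{p_j}\ge0\text{ for }j\ne i\},\qquad 1\le i\le m.
\]
A root $e$ is \emph{semisimple} if $-e$ is a root too. The next construction is due to Demazure \cite{Dem}; see also \cite[Proposition~3.14]{Oda}. We include a proof for completeness.

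\begin{Lemma}\label{lm:root}
For $e\in\R_i$, the formula
\begin{equation}\label{eq:root}
\chi^u\longmapsto\chi^u(1+\alpha\chi^e)^{\pairing{u}{p_i}},\qquad \alpha\in\KK,
\end{equation}
defines an action of $\GG_a$ on $X$. We denote its image in $\Aut(X)$ by $U_e$.
\end{Lemma}

\begin{proof}
Take coordinates on $T$ dual to a basis of $N$ containing $p_i$. Then \eqref{eq:root} adds to one coordinate $\alpha$ times a Laurent monomial in the others, so it is a rational action. We check that it is regular at $(\alpha,x)$, where $x$ lies in the $T$-orbit of a cone $\sigma$.

Suppose that some $\tau\in\Sigma$ contains both $\sigma$ and $p_i$. For $u\in\tau^\vee\cap M$, the right side of \eqref{eq:root} expands in the characters $\chi^{u+je}$ with $0\le j\le\pairing{u}{p_i}$, and all these $u+je$ lie in $\tau^\vee$. So the action is regular on the chart $X(\tau)$, which contains $x$.

Otherwise $e$ is non-negative on all cones containing $\sigma$. As $\Sigma$ is complete, these cones cover a neighborhood of a relative interior point $w$ of $\sigma$, and hence $\pairing{e}{w}>0$. Thus $\chi^e$ is regular at $x$ and vanishes there. Therefore the right side of \eqref{eq:root} is regular at $(\alpha,x)$ for all $u\in\sigma^\vee\cap M$.
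\end{proof}

\section{Bilateral fans and spaces of polynomials}\label{sec2}

Let $\Sigma$ be bilateral, so that $p_1,\dots,p_n$ is a basis of $N$ and
\[
p_k=-\sum_{j=1}^n a_{kj}p_j,\qquad a_{kj}\in\ZZ_{\ge0},\qquad n<k\le m.
\]
We identify $M$ with $\ZZ^n$ by means of the dual basis $q_1,\dots,q_n$, and write $t_i=\chi^{q_i}$ and $t^b=\chi^b$.

Take a cone of $\Sigma$ containing $p_1+\dots+p_n$. It contains each $p_i$ with $i\le n$, since no other ray generator has a positive $i$th coordinate. Being strongly convex, it contains no $p_k$ with $k>n$. Its chart is therefore the affine space
\[
\A^n=\operatorname{Spec}\KK[t_1,\dots,t_n]=X\setminus(D_{n+1}\cup\dots\cup D_m).
\]

Let $v_1,\dots,v_n$ be the columns of the \emph{ray matrix} $A=(a_{kj})$. They are nonzero, because a complete fan does not lie in a half-space. We compare vectors coordinatewise. Split $\{1,\dots,n\}$ into classes $C_1,\dots,C_r$ of indices with equal columns. As in \cite{APS}, number the basis so that, for some $0=c_0<\dots<c_r=n$,
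\begin{equation}\label{eq:order}
C_s=\{c_{s-1}+1,\dots,c_s\},\quad\text{and}\quad i<j\ \text{ whenever }\ v_i\ge v_j,\ v_i\ne v_j.
\end{equation}
For instance, one may list the columns in non-increasing lexicographic order.

For $1\le i\le n$ put
\[
L_i=H^0\Big(X,\sum_{k>n}a_{ki}D_k\Big),\qquad V_i=L_i\cap\KK[t_{i+1},\dots,t_n].
\]
The space $L_i$ is spanned by the monomials $t^b$ with $b\ge0$ and $Ab\le v_i$. It depends only on the class of $i$, and it contains $t_i$ and $1$.

\begin{Lemma}\label{lm:basis}
For $i\in C_s$, the monomial basis of $L_i$ can be listed as
\begin{equation}\label{eq:basis}
t_{c_{s-1}+1},\ \dots,\ t_{c_s},\ \text{ followed by monomials in the variables } t_j,\ j>c_s.
\end{equation}
In particular, $V_i$ is spanned by the members of this list that come after $t_i$.
\end{Lemma}

\begin{proof}
Let $t^b\in L_i$ be divisible by $t_j$ with $j\le c_s$. Then $v_j\le Ab\le v_i$, and \eqref{eq:order} forces $j\in C_s$. Hence $A(b-q_j)=0$. Since $b-q_j\ge0$ and the columns of $A$ are non-negative and nonzero, we get $t^b=t_j$.
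\end{proof}

The next lemma only serves to state the results in the notation of \cite{APS}. Choose $\nu\in N$ with $\pairing{q_1}{\nu}<\dots<\pairing{q_n}{\nu}<0$. Call a root $e$ \emph{positive} if it is not semisimple or if $\pairing{e}{\nu}>0$. Let $\R_i^+$ be the set of positive roots in $\R_i$.

\begin{Lemma}\label{lm:dict}
We have $\R_i^+=\{b-q_i\mid t^b\in V_i\}$ for $i\le n$, and $\R_k^+=\emptyset$ for $k>n$.
\end{Lemma}

\begin{proof}
By definition, $b-q_i\in\R_i$ means that $t^b$ is a monomial of $L_i$ not involving $t_i$. If such a monomial is not in $V_i$, then $b=q_j$ with $j<i$ and $v_j=v_i$, so the root $b-q_i$ is semisimple and negative on $\nu$. If $t^b\in V_i$ and $b-q_i$ is semisimple, then $b=0$ or $b=q_j$ with $j>i$, since the negative coordinates of the root $q_i-b$ add up to at least $-1$. In both cases $b-q_i$ is positive on $\nu$.

If $e\in\R_k$ with $k>n$, then $e\ge0$ and $Ae$ is a standard basis vector. So $e=q_j$ for some $j$. This root is negative on $\nu$, and it is semisimple because $-q_j\in\R_j$.
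\end{proof}

\section{A maximal unipotent subgroup}\label{sec3}

We retain the setting of Section~\ref{sec2} and write $g^*f=f\circ g$.

\begin{Definition}
Let $H$ consist of all $g\in\Aut(X)$ that preserve each of $D_{n+1},\dots,D_m$ and are unitriangular on $\A^n$, that is, $g^*t_i-t_i\in\KK[t_{i+1},\dots,t_n]$ for all $i$.
\end{Definition}

Clearly $H$ is a group and preserves every $L_i$. So each $g\in H$ is given by a substitution
\begin{equation}\label{eq:sub}
g^*t_i=t_i+f_i,\qquad f_i\in V_i,\qquad 1\le i\le n.
\end{equation}

\begin{Lemma}\label{lm:all}
Every substitution \eqref{eq:sub} defines an element of $H$. The group $H$ is closed and is generated by the subgroups $U_{b-q_i}$ with $t^b\in V_i$, $1\le i\le n$.
\end{Lemma}

\begin{proof}
For $t^b\in V_i$, the group $U_{b-q_i}$ acts by $t_i\mapsto t_i+\alpha t^b$ and fixes the other variables. It is connected and preserves $\A^n$, so it lies in $H$. A product of such maps gives an element $g_i$ that adds a prescribed $f_i\in V_i$ to $t_i$ and fixes the other variables. Then $g_n\circ\dots\circ g_1$ is the substitution \eqref{eq:sub}. Finally, a subgroup generated by closed connected subgroups is closed.
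\end{proof}

Put $l_s=|C_s|$ and $k_s=\dim L_i$, where $i\in C_s$.

\begin{Proposition}\label{pr:dec}
There is an isomorphism of algebraic groups
\[
H\cong\big(\cdots(U_{k_r,l_r}\ltimes U_{k_{r-1},l_{r-1}})\ltimes\cdots\big)\ltimes U_{k_1,l_1}.
\]
In particular, $H$ is unipotent.
\end{Proposition}

\begin{proof}
Let $G_s\subseteq H$ be the subgroup fixing all $t_j$ with $j\le c_{s-1}$, so that $G_1=H$ and $G_{r+1}$ is trivial. The group $G_s$ acts on the algebra $\KK[t_j\mid j>c_s]$. The kernel $H_s$ of this action consists of the substitutions with $f_i=0$ for $i\notin C_s$. Each $g\in G_s$ agrees on this algebra with exactly one element of $G_{s+1}$, obtained by replacing $f_i$ with $0$ for $i\in C_s$. Thus $G_s=G_{s+1}\ltimes H_s$.

Write the list \eqref{eq:basis} as a column $z$ of length $k_s$. The rule $g^*z=B(g)z$ defines a faithful matrix representation $B$ of $H_s$. By Lemmas~\ref{lm:basis} and~\ref{lm:all}, the elements of $H_s$ add to each of the first $l_s$ entries of $z$ an arbitrary linear combination of the later entries, and fix the remaining entries. This says that $B(H_s)=U_{k_s,l_s}$.
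\end{proof}

\begin{Proposition}\label{pr:max}
The group $H$ is a maximal unipotent subgroup of $\Aut(X)$.
\end{Proposition}

\begin{proof}
Suppose that $H\subsetneq U$ with $U$ unipotent. A proper subgroup of a nilpotent group is properly contained in its normalizer. So, replacing $U$ by $N_U(H)$, we may assume that $U$ normalizes $H$. Since $1\in V_i$ for all $i$, the group $H$ contains all translations, and $\A^n$ is its unique open orbit. Hence $U$ preserves $\A^n$. Being connected, it preserves each of $D_{n+1},\dots,D_m$, and so each $L_i$.

We show by induction on $i$ that $V_i$ is $U$-stable and that $g^*t_i-t_i\in V_i$ for all $g\in U$. By Lemma~\ref{lm:basis}, the space $W=\KK t_i\oplus V_i$ equals $L_i$ if $i$ is the first element of its class, and equals $V_{i-1}$ otherwise. In both cases $W$ is $U$-stable. As $U$ is unipotent, there is a nonzero $U$-invariant linear form $\lambda$ on $W$. For any $f\in V_i$, some element of $H$ takes $t_i$ to $t_i+f$, so $\lambda(f)=0$. Thus $V_i=\ker\lambda$, which gives both assertions.

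It follows that $U\subseteq H$, a contradiction.
\end{proof}

\begin{Theorem}[{\cite[Theorem~3.8]{APS}}]\label{th:main}
Let $X$ be a radiant toric variety, with the rays of its bilateral fan numbered so that \eqref{eq:order} holds. Then every maximal unipotent subgroup of $\Aut(X)$ is isomorphic to
\[
\big(\cdots(U_{k_r,l_r}\ltimes U_{k_{r-1},l_{r-1}})\ltimes\cdots\big)\ltimes U_{k_1,l_1},
\qquad k_s=|\R^+_{c_{s-1}+1}|+1,\quad l_s=|C_s|.
\]
\end{Theorem}

\begin{proof}
Such a subgroup is conjugate to $H$ by Proposition~\ref{pr:max}, so Proposition~\ref{pr:dec} applies. For $i=c_{s-1}+1$ we have $L_i=\KK t_i\oplus V_i$, whence $k_s=|\R_i^+|+1$ by Lemma~\ref{lm:dict}.
\end{proof}

By Lemmas~\ref{lm:dict} and~\ref{lm:all}, the group $H$ is generated by the $U_e$ with $e$ positive. So it is exactly the subgroup called $\Umax$ in \cite{APS}, and $H_s$ is the factor called $U(C_s)$ there. The two decompositions thus coincide, including the actions of the factors on one another.

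\begin{Example}
The ray matrix $A=(2\ \,2\ \,1)$ defines the weighted projective space $\PP(2,2,1,1)$. The classes are $\{1,2\}$ and $\{3\}$, and the lists \eqref{eq:basis} are $(t_1,t_2,t_3^2,t_3,1)$ and $(t_3,1)$. Hence $\Umax\cong U_{2,1}\ltimes U_{5,2}$, a group of dimension $8$.
\end{Example}

\section{Unipotent subgroups with an open orbit}\label{sec4}

Here we need two more classical facts: orbits of a unipotent group are isomorphic to affine spaces \cite{Ro}, and in an affine variety they are closed \cite[Proposition~4.10]{Bo}. In the terminology of \cite{APS}, a unipotent subgroup of $\Aut(X)$ is \emph{principal} if it is regular, is commutative and has an open orbit. The group $U_{-q_1}\times\dots\times U_{-q_n}$ of translations of $\A^n$ is one such subgroup.

\begin{Theorem}[{\cite[Theorem~4.4]{APS}}]
For a regular subgroup $U$ of $\Umax=H$, the following are equivalent:
\begin{enumerate}
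\item[(a)] $U$ has an open orbit in $X$;
\item[(b)] $U$ contains $U_{-q_1},\dots,U_{-q_n}$;
\item[(c)] $U$ contains a principal unipotent subgroup.
\end{enumerate}
\end{Theorem}

\begin{proof}
Only (a)$\Rightarrow$(b) needs an argument. The open orbit lies in $\A^n$ and is closed there, so it equals $\A^n$. Hence the vector fields in $\Lie U$ span the tangent space at the origin. By Lemma~\ref{lm:all}, the fields $t^b\,\partial/\partial t_i$ with $t^b\in V_i$ form a basis of $\Lie H$. They are $T$-eigenvectors of pairwise distinct degrees $b-q_i$, so the $T$-stable subspace $\Lie U$ is spanned by some of them. Among these fields, only $\partial/\partial t_1,\dots,\partial/\partial t_n$ are nonzero at the origin. Therefore all $n$ of them lie in $\Lie U$, which gives (b).
\end{proof}

Finally, we drop the assumption that $\Sigma$ is bilateral and prove Theorem~A. The construction of the chart below follows \cite{AR}. The last step is a fixed vector argument of the kind applied to effective divisors in \cite{HT}.

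\begin{proof}[Proof of Theorem~A]
If (iv) holds, then the translations of $\A^n$ extend to $X$ by Lemma~\ref{lm:all}, and (iii) follows. The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are immediate.

Assume (i), and let $U$ be the unipotent radical of a Borel subgroup containing $T$. Its open orbit $O$ is $T$-stable and isomorphic to an affine space. So $O=X(\sigma)$, where $\sigma$ is generated by a basis of $N$, say $p_1,\dots,p_n$, with dual basis $q_1,\dots,q_n$. For $k>n$, the divisor $D_k$ is a component of $X\setminus O$, and so it is $U$-stable. Thus the functions in $\KK[O]$ that vanish along $D_k$ form a rational $U$-module. It has no nonzero fixed vector, since $U$-invariant functions on $O$ are constant. Hence this module is zero. In particular, $\chi^{q_i}$ does not vanish along $D_k$, that is, $\pairing{q_i}{p_k}\le0$ for all $i\le n$. This is (iv).
\end{proof}

\begin{thebibliography}{99}

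\bibitem{ADHL}
I.~Arzhantsev, U.~Derenthal, J.~Hausen and A.~Laface. \emph{Cox Rings}. Cambridge Stud. Adv. Math. 144, Cambridge University Press, 2015.

\bibitem{APS}
I.~Arzhantsev, A.~Perepechko and K.~Shakhmatov. Radiant toric varieties and unipotent group actions. Bull. Sci. Math. 192 (2024), 103419; arXiv:2209.04021.

\bibitem{AR}
I.~Arzhantsev and E.~Romaskevich. Additive actions on toric varieties. Proc. Amer. Math. Soc. 145 (2017), 1865--1879.

\bibitem{Bo}
A.~Borel. \emph{Linear Algebraic Groups}, 2nd ed. Grad. Texts in Math. 126, Springer, 1991.

\bibitem{Cox}
D.~Cox. The homogeneous coordinate ring of a toric variety. J. Algebraic Geom. 4 (1995), 17--50. Erratum: ibid. 23 (2014), 393--398.

\bibitem{CLS}
D.~Cox, J.~Little and H.~Schenck. \emph{Toric Varieties}. Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{Dem}
M.~Demazure. Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona. Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 507--588.

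\bibitem{Dz}
S.~Dzhunusov. On uniqueness of additive actions on complete toric varieties. arXiv:2007.10113.

\bibitem{HT}
B.~Hassett and Yu.~Tschinkel. Geometry of equivariant compactifications of $\GG_a^n$. Int. Math. Res. Not. 1999, no.~22, 1211--1230.

\bibitem{Oda}
T.~Oda. \emph{Convex Bodies and Algebraic Geometry}. Ergeb. Math. Grenzgeb. (3) 15, Springer, 1988.

\bibitem{Ro}
M.~Rosenlicht. Questions of rationality for solvable algebraic groups over nonperfect fields. Ann. Mat. Pura Appl. (4) 61 (1963), 97--120.

\bibitem{SMS}
M.\,T.~Sancho de Salas, J.\,P.~Moreno Gonz\'alez and C.~Sancho de Salas. Automorphism group of a toric variety. arXiv:1809.09070.

\end{thebibliography}

\end{document}
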